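\documentclass[a4paper,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Real}{Re}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\dt}{\,\mathrm{d}t}
\numberwithin{equation}{section}

\begin{document}

\title{Multiplicity-induced-dominancy for retarded equations by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mazanti, Boussaada, and Niculescu proved that a real characteristic root of multiplicity $2n$ of a single-delay retarded equation of order $n$ is strictly dominant, and found the coefficients for which such a root occurs. Their proof of dominance, like the later one, goes through the zeros of confluent hypergeometric functions. We prove the full theorem without special functions. Any other root $z$, in normalized coordinates, yields a solution $v$ of a first-order equation with constant coefficients, and integration by parts gives $\Real z \int_0^1 \abs{v}^2 = -\frac12$. The method also applies to $2n$ roots placed in pairs symmetric about a vertical line.
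\end{abstract}

\noindent\textbf{Notation.} Throughout, $n$ is a positive integer, $\Real z$ and $\overline z$ are the real part and the conjugate of $z \in \mathbb C$, and $D$ denotes differentiation. We call a smooth function $f : [0,1] \to \mathbb C$ \emph{clamped} if $f^{(k)}(0) = f^{(k)}(1) = 0$ for $0 \leq k \leq n-1$.

\section{Introduction}

We study the retarded delay-differential equation
\begin{equation}\label{DDE}
y^{(n)}(t) + \sum_{k=0}^{n-1} a_k y^{(k)}(t) + \sum_{k=0}^{n-1} \alpha_k y^{(k)}(t-\tau) = 0,
\end{equation}
with real coefficients $a_k, \alpha_k$ and a delay $\tau > 0$. The growth of its solutions is governed by the roots of the characteristic function
\begin{equation}\label{Delta}
\Delta(s) = s^n + \sum_{k=0}^{n-1} a_k s^k + e^{-s\tau} \sum_{k=0}^{n-1} \alpha_k s^k.
\end{equation}
A root $s_0$ is \emph{strictly dominant} if all other roots satisfy $\Real s < \Real s_0$.

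The $2n$ coefficients of \eqref{Delta} can be used to prescribe one real root of multiplicity $2n$, and this root turns out to be strictly dominant. The phenomenon, called \emph{multiplicity-induced-dominancy}, was noticed in low-order examples by Pinney \cite{Pinney}, and was established for orders one and two in works such as \cite{BUN, BNEPT}. For arbitrary $n$ it is the main theorem of Mazanti, Boussaada, and Niculescu \cite[Theorem~3.1]{MBN}. They compute the coefficients by solving a linear system with the help of several binomial identities. They then factor $\Delta$ through a Kummer function, whose zeros Wynn \cite{Wynn} had located by continued fractions.

The same authors later improved both steps. In \cite{BMNPade}, the linear system is replaced by the classical formulas for the Pad\'e approximants of the exponential \cite{Perron}. In \cite{BMNGeneric}, which also treats neutral equations, Wynn's theorem is replaced by a result of \cite{BMNZeros}, proved by a method of Hille \cite{Hille} that Saff and Varga \cite{SV} had applied to Pad\'e remainders. Together these give the simplest earlier proof known to us. To obtain dominance, it identifies an integral with a Kummer function and transforms Kummer's equation into Whittaker's equation, here
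\[
\varphi''(z) = \Bigl(\frac14 - \frac{1}{2z} + \frac{n^2 - \frac14}{z^2}\Bigr)\varphi(z).
\]
It then integrates Green's identity along the segment from the singular point $0$ to a zero of $\varphi$, and examines the signs of the resulting terms.

Our purpose is to prove the theorem of \cite{MBN} with none of this apparatus. After normalization, the remaining roots are the zeros of $\int_0^1 w(t) e^{-zt} \dt$ for an explicit polynomial $w$ of degree $2n-1$. At such a zero, the equation $u' = zu + w$ has a clamped solution. We differentiate this equation $n$ times and multiply by $\overline{u^{(n)}}$. The term containing $w$ integrates to zero because $w^{(2n)} = 0$, and what is left reads
\[
\Real z \int_0^1 \abs{u^{(n)}(t)}^2 \dt = -\frac12.
\]
This gives strict dominance at once. No special function, singular equation, or case distinction is involved.

The new step is this argument, Lemma~\ref{LemDominance}. The normalization and the integral factorization are those of \cite{MBN}, and the factorization is the classical Pad\'e remainder formula, as pointed out in \cite{BMNPade}. We rederive both, starting from the integral so that no linear system has to be solved. Removing a polynomial term from an energy balance by orthogonality is a familiar device in Galerkin methods \cite{LR}, and a related use of orthogonality underlies the Legendre polynomial approach to delay systems \cite{SG}. We are not aware of an earlier application to the present problem.

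Section~\ref{SecPrelim} collects three standard facts. The theorem is stated in Section~\ref{SecMain} and proved in Section~\ref{SecProof}. Two extensions (Section~\ref{SecFurther}) and an example (Section~\ref{SecExample}) follow; the proof does not depend on them.

\section{Preliminaries and prerequisites}\label{SecPrelim}

If $p$ is a polynomial of degree at most $2n-1$, then $2n$ integrations by parts give, for all $z \in \mathbb C$,
\begin{equation}\label{IBP}
z^{2n} \int_0^1 p(t) e^{-zt} \dt = \sum_{j=0}^{2n-1} \Bigl(p^{(2n-1-j)}(0) - p^{(2n-1-j)}(1)\, e^{-z}\Bigr) z^j.
\end{equation}
The second fact will give the uniqueness of the coefficients.

\begin{proposition}\label{PropUnique}
Let $A, B$ be polynomials of degree at most $n-1$. If $A(z) + e^{-z} B(z)$ vanishes to order at least $2n$ at $0$, then $A = B = 0$.
\end{proposition}

\begin{proof}
This function solves the equation $D^n (D+1)^n f = 0$, of order $2n$, with zero initial data. It is therefore identically zero, and $A = B = 0$ because $e^{-z}$ is not a rational function.
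\end{proof}

The third fact is the usual spectral bound for retarded equations \cite[Chapter~7]{HVL}. It is the only result on delay equations that we quote, and it is used only for part (c) of the theorem.

\begin{proposition}\label{PropBound}
If $\gamma > \sup\{\Real s : \Delta(s) = 0\}$, there is $C > 0$ such that, for every solution $y$ of \eqref{DDE}, the vector $Y = (y, y', \dotsc, y^{(n-1)})$ satisfies
\[
\abs{Y(t)} \leq C e^{\gamma t} \max_{-\tau \leq \theta \leq 0} \abs{Y(\theta)}, \qquad t \geq 0.
\]
\end{proposition}

The zero solution is \emph{exponentially stable} if such a bound holds with some $\gamma < 0$.

\section{Statement of the main result}\label{SecMain}

\begin{theorem}[{\cite[Theorem~3.1]{MBN}}]\label{MainTheo}
Fix $s_0 \in \mathbb R$, and let $\Delta$ be as in \eqref{Delta}.
\begin{enumerate}
\item[\textnormal{(a)}] The function $\Delta$ has a root of multiplicity $2n$ at $s_0$ exactly when, for $0 \leq k \leq n-1$,
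\begin{equation}\label{Coeffs}
\left\{
\begin{aligned}
a_k &= \binom{n}{k} (-s_0)^{n-k} + (-1)^{n-k} n! \sum_{j=k}^{n-1} \binom{j}{k} \binom{2n-j-1}{n-1} \frac{s_0^{j-k}}{j!\, \tau^{n-j}}, \\
\alpha_k &= (-1)^{n-1} e^{s_0 \tau} \sum_{j=k}^{n-1} \frac{(-1)^{j-k} (2n-j-1)!}{k!\, (j-k)!\, (n-j-1)!} \frac{s_0^{j-k}}{\tau^{n-j}}.
\end{aligned}
\right.
\end{equation}
\item[\textnormal{(b)}] Under \eqref{Coeffs}, the root $s_0$ is strictly dominant.
\item[\textnormal{(c)}] Under \eqref{Coeffs}, exponential stability of the zero solution of \eqref{DDE} is equivalent to $a_{n-1} > -n^2/\tau$.
\end{enumerate}
\end{theorem}

\section{Proof of the main result}\label{SecProof}

The proof rests on the polynomial
\begin{equation}\label{w}
w(t) = \frac{t^{n-1} (1-t)^n}{(n-1)!}.
\end{equation}

\subsection{Normalization}

We move $s_0$ to $0$ and scale the delay to $1$ by writing
\begin{equation}\label{Tilde}
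\widetilde\Delta(z) = \tau^n \Delta\Bigl(s_0 + \frac{z}{\tau}\Bigr) = \sum_{j=0}^{n} b_j z^j + e^{-z} \sum_{j=0}^{n-1} \beta_j z^j, \qquad b_n = 1.
\end{equation}
This change of variables is invertible, so the coefficients $(a_k, \alpha_k)$ and $(b_j, \beta_j)$ determine each other. Expanding $\Delta(s) = \tau^{-n} \widetilde\Delta(\tau(s - s_0))$ by the binomial theorem gives
\begin{equation}\label{Back}
a_k = \sum_{j=k}^{n} \binom{j}{k} \frac{(-s_0)^{j-k}}{\tau^{n-j}}\, b_j, \qquad
\alpha_k = e^{s_0 \tau} \sum_{j=k}^{n-1} \binom{j}{k} \frac{(-s_0)^{j-k}}{\tau^{n-j}}\, \beta_j.
\end{equation}

\subsection{Maximal multiplicity and factorization}

\begin{lemma}\label{LemFactor}
The function $\widetilde\Delta$ has a root of multiplicity $2n$ at $0$ if and only if
\begin{equation}\label{bBeta}
b_j = (-1)^{n-j} \frac{n!}{j!} \binom{2n-j-1}{n-1}, \qquad
\beta_j = (-1)^{n-1} \frac{(2n-j-1)!}{j!\, (n-j-1)!}
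\end{equation}
for $0 \leq j \leq n-1$. In that case,
\begin{equation}\label{Factor}
\widetilde\Delta(z) = z^{2n} \int_0^1 w(t) e^{-zt} \dt.
\end{equation}
\end{lemma}

\begin{proof}
Let $F(z)$ be the right-hand side of \eqref{Factor}. Since $\int_0^1 w > 0$, it has a root of multiplicity exactly $2n$ at $0$. By the binomial theorem,
\[
(n-1)!\, w(t) = \sum_{j=0}^{n} (-1)^{n-j} \binom{n}{j} t^{2n-1-j} = (-1)^n \sum_{j=0}^{n-1} \binom{n-1}{j} (t-1)^{2n-1-j}.
\]
Reading off the derivatives of $w$ at $0$ and $1$ and inserting them in \eqref{IBP}, we see that $F$ has the form \eqref{Tilde}, with $b_n = 1$ and the coefficients \eqref{bBeta}. Thus \eqref{bBeta} implies $\widetilde\Delta = F$. Conversely, if $\widetilde\Delta$ has a root of multiplicity $2n$ at $0$, then Proposition~\ref{PropUnique}, applied to $\widetilde\Delta - F$, gives \eqref{bBeta}.
\end{proof}

\subsection{Dominance of the multiple root}

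\begin{lemma}\label{LemDominance}
If $z \in \mathbb C$ and $\int_0^1 w(t) e^{-zt} \dt = 0$, then $\Real z < 0$.
\end{lemma}

\begin{proof}
Set $u(t) = e^{zt} \int_0^t w(r) e^{-zr} \,\mathrm{d}r$. Then $u(0) = u(1) = 0$ and $u' = zu + w$, so that
\begin{equation}\label{ODE}
u^{(k+1)} = z u^{(k)} + w^{(k)}, \qquad k \geq 0.
\end{equation}
By \eqref{w}, the derivatives of $w$ of order less than $n$ all vanish at $0$ and at $1$, except for $w^{(n-1)}(0) = 1$. Hence \eqref{ODE}, for $k = 0, \dotsc, n-1$ in turn, shows that $u$ is clamped and that $v = u^{(n)}$ satisfies $v(0) = 1$ and $v(1) = 0$.

Since $u$ is clamped and $\deg w < 2n$, integrating by parts $n$ times gives
\[
\int_0^1 w^{(n)}\, \overline v \dt = (-1)^n \int_0^1 w^{(2n)}\, \overline u \dt = 0.
\]
Now multiply $v' = zv + w^{(n)}$ by $\overline v$, integrate, and take real parts:
\begin{equation}\label{Energy}
\Real z \int_0^1 \abs{v}^2 \dt = \Real \int_0^1 v'\, \overline v \dt = \frac{\abs{v(1)}^2 - \abs{v(0)}^2}{2} = -\frac12.
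\end{equation}
Therefore $\Real z < 0$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{MainTheo}}

\begin{proof}[Proof of Theorem~\ref{MainTheo}]
Substituting \eqref{bBeta} and $b_n = 1$ into \eqref{Back} gives \eqref{Coeffs} term by term. Hence \eqref{Coeffs} is equivalent to \eqref{bBeta}, and (a) follows from Lemma~\ref{LemFactor}.

Assume \eqref{Coeffs}, and let $s \neq s_0$ be a root of $\Delta$. Then $z = \tau(s - s_0)$ is a nonzero root of \eqref{Factor}, so $\Real z < 0$ by Lemma~\ref{LemDominance}. This proves (b).

If $s_0 < 0$, then (b) and Proposition~\ref{PropBound} give exponential stability. If $s_0 \geq 0$, the solution $e^{s_0 t}$ does not decay. Finally, \eqref{Coeffs} gives $a_{n-1} = -n s_0 - n^2/\tau$, so $s_0 < 0$ is equivalent to $a_{n-1} > -n^2/\tau$. This proves (c).
\end{proof}

\section{Further remarks on the energy identity}\label{SecFurther}

\subsection{Delayed terms of lower order}

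When the delayed part of \eqref{DDE} has order $m < n$ and the multiplicity is $m+n+1$, the factorization in \cite{BMNGeneric} involves $w(t) = t^m (1-t)^n / m!$ instead of \eqref{w}. The dominance proved there also follows from the argument of Lemma~\ref{LemDominance}, once a weight is inserted.

Define $u$ as before from a zero $z$ of the integral, and set $v = u^{(m+1)}$ and $d = n-m-1$. By \eqref{ODE}, the derivatives of $u$ vanish up to order $m$ at $0$ and up to order $n$ at $1$. Moreover, $v(0) = 1$ and $v(t) = O((1-t)^{d+1})$ as $t \to 1$. The function $q = (1-t)^{-d} w^{(m+1)}$ is a polynomial of degree $m$, so $\int_0^1 q \overline v \dt = 0$ after $m+1$ integrations by parts. Multiplying $v' = zv + w^{(m+1)}$ by $(1-t)^{-d}\, \overline v$, integrating, and taking real parts, we obtain
\[
\Real z \int_0^1 \frac{\abs{v}^2}{(1-t)^d} \dt = -\frac12 - \frac{d}{2} \int_0^1 \frac{\abs{v}^2}{(1-t)^{d+1}} \dt < 0.
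\]

\subsection{Symmetric configurations of roots}

A variant of the argument needs no formula for the coefficients, and it allows the multiple root to split. Theorem~\ref{MainTheo}(b) is the case $\lambda_1 = \dotsb = \lambda_n = 0$ of the next statement.

\begin{proposition}\label{PropSym}
Let $\widetilde\Delta$ have the form \eqref{Tilde}, let $\lambda_1, \dotsc, \lambda_n \in \mathbb C$, and set $S(\mu) = \prod_{j=1}^n (\mu - \lambda_j)(\mu + \overline{\lambda_j})$. If $\widetilde\Delta / S$ is entire, then all its zeros have negative real part.
\end{proposition}

\begin{proof}
Let $R = \prod_{j} (D + \lambda_j)$ and $R^\ast = \prod_{j} (-D + \overline{\lambda_j})$. Integration by parts gives
\begin{equation}\label{Adjoint}
\int_0^1 f\, \overline{Rg} \dt = \int_0^1 (R^\ast f)\, \overline g \dt \qquad \text{for smooth $f$ and clamped $g$.}
\end{equation}
Let $z$ be a zero of $\widetilde\Delta / S$, and let $V$ be the kernel of $(D+z) R^\ast R$. This space has dimension $2n+1$. It is spanned by the functions $t^k e^{-\mu t}$, where $\mu$ is a root of $(\mu - z) S(\mu)$ and $k$ is less than its multiplicity. The linear functional
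\[
L(f) = \sum_{j=0}^{n} (-1)^j b_j f^{(j)}(0) + \sum_{j=0}^{n-1} (-1)^j \beta_j f^{(j)}(1)
\]
satisfies $L(e^{-\mu t}) = \widetilde\Delta(\mu)$, and hence $L((-t)^k e^{-\mu t}) = \widetilde\Delta^{(k)}(\mu)$. It therefore vanishes on $V$.

Being clamped amounts to $2n$ linear conditions, so $V$ contains a clamped function $u \neq 0$. From $L(u) = 0$ we get $u^{(n)}(0) = 0$. Set $v = Ru$ and $p = v' + zv$. Then $v(0) = 0$, $v(1) = u^{(n)}(1)$, and $R^\ast p = 0$. By \eqref{Adjoint} with $g = u$,
\[
0 = \Real \int_0^1 p\, \overline v \dt = \frac{\abs{v(1)}^2}{2} + \Real z \int_0^1 \abs{v}^2 \dt.
\]
It remains to show that $v(1) \neq 0$. If $v(1) = 0$, then $g = u' + zu$ is clamped and $Rg = p$, so \eqref{Adjoint} gives $p = 0$. The equations $v' + zv = 0$ and $Ru = v$, both with zero initial data, then force $u = 0$, a contradiction.
\end{proof}

\begin{remark}
Suppose that $n$ is even and that $\Delta$ has nonreal roots $s_0 \pm i\omega$ of multiplicity $n$, with $s_0, \omega \in \mathbb R$. Take half of the $\lambda_j$ equal to $i\omega\tau$ and the other half equal to $-i\omega\tau$. Proposition~\ref{PropSym} then shows that all other roots satisfy $\Real s < s_0$. The case $n = 2$ is due to Mazanti, Boussaada, Niculescu, and Vyhl\'idal \cite{MBNV}.
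\end{remark}

\section{An illustrative example}\label{SecExample}

For $n = 1$, identity \eqref{Energy} can be checked directly. Here $w(t) = 1 - t$ and $\widetilde\Delta(z) = z - 1 + e^{-z}$. Let $z$ be a nonzero root and $x = \Real z$. Then $\abs{z-1}^2 e^{2x} = 1$, which excludes $x = 0$. The function $v = u'$ has mean zero and equals $(1 + (z-1) e^{zt})/z$. Hence
\[
\abs{z}^2 \int_0^1 \abs{v}^2 \dt + 1 = \int_0^1 \abs{zv - 1}^2 \dt = \frac{1 - \abs{z-1}^2}{2x} = 1 - \frac{\abs{z}^2}{2x},
\]
that is, $x \int_0^1 \abs{v}^2 \dt = -\frac12$.

\section{Concluding remarks}

Both halves of Theorem~\ref{MainTheo} come from the polynomial \eqref{w}. Its derivatives at the endpoints are, up to sign, the normalized coefficients. Dominance holds because its degree is less than $2n$ and it vanishes to order $n-1$ at $0$ but to order $n$ at $1$; this difference of one produces the negative sign in \eqref{Energy}. The argument uses integer exponents, so it does not recover the results of \cite{Wynn, BMNZeros} on Kummer functions with noninteger parameters. Those are not needed for \eqref{DDE}.

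\end{document}
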